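\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcounter{assu}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[assu]{Assumption}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\TCD}{\mathsf{TCD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[Optimal maps on spacetimes and their limits]{Optimal transport maps on nonsmooth spacetimes and their limits, without non-branching assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

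\begin{abstract}
Let $X$ be a globally hyperbolic, infinitesimally Minkowskian metric measure spacetime with a synthetic lower bound on the timelike Ricci curvature. Suppose that the time separation grows at least linearly along causal curves, in the sense of Assumption~\ref{A:al}. We prove that chronological optimal plans with absolutely continuous source are unique and induced by maps, and that $X$ is timelike essentially non-branching. No hypothesis on branching is made.

The same conclusions hold in every limit of such spaces, provided Assumption~\ref{A:al} holds uniformly. This includes limits of smooth spacetimes with a lower timelike Ricci bound, and collapse is allowed. An example shows that Assumption~\ref{A:al} cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Given two probability measures and a cost $c$, Monge's problem asks for a map $T$ optimizing
\begin{equation}\label{E:monge}
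\int c(x,T(x))\,\mu_0(dx),\qquad T_\sharp\mu_0=\mu_1 .
\end{equation}
Kantorovich's relaxation allows arbitrary couplings, and the basic question is whether its solution is induced by a map. For the squared distance and an absolutely continuous source this was proved by Brenier \cite{Br} in Euclidean space and by McCann \cite{Mc01} on Riemannian manifolds. Gigli \cite{Gi12} treated non-branching spaces with the curvature-dimension condition. Cavalletti and Huesmann \cite{CH} isolated two hypotheses which suffice for all non-decreasing strictly convex functions of the distance: a bound on the loss of volume when sets contract to points, and non-branching of geodesics.

The second hypothesis is the troublesome one. It is hard to verify and it is not preserved under limits. For the squared distance on $\RCD$ spaces it was removed by Rajala and Sturm \cite{RS}, see also \cite{GRS}; Deng \cite{De} later proved that finite-dimensional $\RCD$ spaces do not branch at all. These proofs rest on the linear heat flow. In \cite{RS} it enters through the fact \cite{AGS14} that the entropy is convex along \emph{every} Wasserstein geodesic.

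The theory has since been carried to Lorentzian geometry, where the cost is a power of the time separation. Timelike Ricci bounds were characterized by optimal transport in \cite{Mc20,MS}. Cavalletti and Mondino \cite{CM} turned this into a synthetic condition on the spaces of \cite{KS}, and obtained optimal maps by an argument in the line of \cite{CH}, assuming that timelike geodesics do not branch. Braun \cite{Bra} weakened this to timelike essential non-branching. For the cost given by the time separation itself see \cite{Ak}. The counterpart of the Riemannian condition in $\RCD$, called infinitesimal Minkowskianity, was introduced in \cite{Oct}. However, a spacetime has no heat flow to play the role it has in \cite{RS}. To our knowledge it has remained open whether essential non-branching follows from infinitesimal Minkowskianity, and whether it holds in limits of smooth spacetimes.

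In this paper we answer both questions positively under one quantitative condition on the causal structure, Assumption~\ref{A:al}. The condition involves neither curvature nor geodesics. It holds in every smooth globally hyperbolic spacetime and in every product of $\R$ with a proper metric space. Without it the first question has a negative answer (Proposition~\ref{P:example}). The result on limits does not require the limit to be infinitesimally Minkowskian.

The main idea is to replace the heat flow by one variational problem. Among the almost midpoints of two measures we select one by penalizing with the entropy and a Lipschitz potential, as in a step of the scheme of \cite{JKO}. The logarithm of its density is then a difference of two Kantorovich potentials, up to that potential. The parallelogram law shows that the entropy has almost no concave corner at this measure. The estimate is quantitative, survives limits, and gives convexity of the entropy along every geodesic of finite entropy.

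That such convexity prevents branching is the insight of \cite{RS}; here we deduce it from a telescoping sum of conditional entropies. The last step is the doubling of mass at the starting point, as in \cite{Gi12,CH}. The comparison of derivatives along curves with derivatives of slopes comes from \cite{AGS14,Gi15}, and in Lorentzian signature from \cite{Oct}.

Section~\ref{S:notation} contains the setting and the two main theorems. Section~\ref{S:assumption} discusses Assumption~\ref{A:al}. In Section~\ref{S:midpoints} we estimate the entropy of midpoints, and in Section~\ref{S:evolution} we show that geodesics neither merge nor split at interior times. The theorems are proved in Section~\ref{S:final}.

\section{Notation and main results}\label{S:notation}

By a \emph{spacetime} we mean a tuple $(X,d,m,\le,\tau)$ such that
\begin{itemize}
\item[-] $(X,d)$ is a proper metric space, and $m$ is a Borel measure, finite on compact sets, with support $X$;
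\item[-] $\le$ is a closed partial order, and $J(Q):=\{z: x\le z\le y\text{ for some }x,y\in Q\}$ is compact whenever $Q$ is compact;
\item[-] $\tau:X\times X\to[0,\infty)$ is continuous, $\tau(x,y)=0$ unless $x\le y$, and $\tau(x,y)\ge\tau(x,z)+\tau(z,y)$ whenever $x\le z\le y$.
\end{itemize}
A \emph{geodesic} is a continuous curve $\gamma:[0,1]\to X$ with $|\gamma|:=\tau(\gamma_0,\gamma_1)>0$ and $\tau(\gamma_s,\gamma_t)=(t-s)|\gamma|$ for $s<t$. We write $e_t(\gamma)=\gamma_t$.

\begin{assumption}\label{A:al}
For every compact $Q\subset X$ and every $\delta>0$ there is $\alpha>0$ such that, for all $x,y,z,z'\in Q$ with $z\le z'$,
\begin{align*}
\tau(x,z)\ge\delta\quad&\Longrightarrow\quad \tau(x,z')\ge\tau(x,z)+\alpha\, d(z,z'),\\
\tau(z',y)\ge\delta\quad&\Longrightarrow\quad \tau(z,y)\ge\tau(z',y)+\alpha\, d(z,z').
\end{align*}
\end{assumption}

This is an anti-Lipschitz condition in the sense of \cite{CGM,SV}. A condition of the same kind supplies test functions in \cite{Oct}.

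\subsection*{Optimal transport}
Fix $p\in(0,1)$ and put $q:=p/(p-1)<0$ and $c:=\tau^p/p$. A coupling $\pi$ is \emph{causal} if $x\le y$ for $\pi$-a.e.\ $(x,y)$, and \emph{chronological} if $\tau>0$ $\pi$-a.e. Let
\[
\C(\mu_0,\mu_1):=\sup\Big\{\int c\,d\pi:\ \pi\text{ is a causal coupling of }\mu_0,\mu_1\Big\}.
\]
A causal coupling is an \emph{optimal plan} if its cost is finite and equal to this supremum. An \emph{optimal geodesic plan} is a probability measure $\Pi$ on geodesics such that $(e_0,e_1)_\sharp\Pi$ is optimal.

For compactly supported $\mu\in\PP(X)$ let $\Ent(\mu)=\int\rho\log\rho\,dm$ if $\mu=\rho m$, and $\Ent(\mu)=+\infty$ otherwise. Fix $K\le0$ and $N\in[1,\infty)$. We say that $X$ satisfies $\TCD_p(K,N)$ if the following holds. Whenever $\mu_0,\mu_1$ have compact supports and finite entropy, and $0<\tau\le L$ on $\supp\mu_0\times\supp\mu_1$, they are joined by an optimal geodesic plan whose marginals $\mu_t=(e_t)_\sharp\Pi$ satisfy
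\begin{equation}\label{E:tcd}
e^{-\Ent(\mu_t)/N}\ge\sigma(1-t)\,e^{-\Ent(\mu_0)/N}+\sigma(t)\,e^{-\Ent(\mu_1)/N},\qquad t\in[0,1].
\end{equation}
Here $\sigma(t)=\sinh(t\omega)/\sinh\omega$ with $\omega=L\sqrt{|K|/N}$, and $\sigma(t)=t$ if $K=0$. Under Assumption~\ref{A:al} this is implied by the weak entropic condition of \cite{CM}; see Remark~\ref{R:lift}. It holds on smooth globally hyperbolic spacetimes of dimension at most $N$ with $\mathrm{Ric}(v,v)\ge K$ for unit timelike $v$ \cite{Mc20,MS}. Taking $K\le 0$ is no restriction.

We use two consequences of \eqref{E:tcd}:
\begin{align}
\Ent(\mu_t)&\le(1-t)\Ent(\mu_0)+t\Ent(\mu_1)+\tfrac12|K|L^2\,t(1-t),\label{E:convex}\\
\Ent(\mu_t)&\le\Ent(\mu_0)-N\log\sigma(1-t).\label{E:contract}
\end{align}
The second is immediate. The first follows from the arithmetic-geometric mean inequality and $\sigma(t)\ge t\,e^{-(1-t^2)\omega^2/6}$.

\subsection*{Subslopes}
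We recall the calculus of \cite{Oct}, which we need only for bounded Borel functions. A function $f$ is \emph{causal} if $z\le z'$ implies $f(z)\le f(z')$. A left-continuous monotone path $\gamma:[0,1]\to X$ has a finite \emph{causal speed} $|\dot\gamma_t|$ for a.e.\ $t$. It is the limit of $\tau(\gamma_r,\gamma_s)/(s-r)$ as $[r,s]$ shrinks to $t$ from either side. A \emph{test plan} is a probability measure $\Pi$ on such paths with $(e_t)_\sharp\Pi\le A\,m$ for some constant $A$ and all $t$. A Borel function $w\ge0$ is a \emph{weak subslope} of a causal function $f$ if
\[
\int\big(f(\gamma_1)-f(\gamma_0)\big)\,d\Pi\ge\iint_0^1w(\gamma_t)|\dot\gamma_t|\,dt\,d\Pi
\]
for every test plan. There is an $m$-a.e.\ largest weak subslope, denoted $|df|$. Two properties will be used.
\begin{itemize}
\item[(S1)] $|d(f_1+f_2)|\ge|df_1|+|df_2|$, and $|d(\lambda f)|=\lambda|df|$ for $\lambda>0$.
\item[(S2)] Let $w\ge0$ be finite and Borel. Suppose that for every $z$ we have $f(z')-f(z)\ge(w(z)-o(1))\,\tau(z,z')$ as $\tau(z,z')\to0$ with $z'\ge z$. Then $|df|\ge w$. The same holds with $z'\le z$ and the roles of $z,z'$ in the inequality's increments exchanged.
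\end{itemize}
The first follows from the definition. For the second, $f\circ\gamma$ is monotone and its derivative is at least $w(\gamma_t)|\dot\gamma_t|$ for a.e.\ $t$.

The spacetime is \emph{infinitesimally Minkowskian} if for all causal $f_1,f_2$
\begin{equation}\label{E:par}
2|df_1|^2+2|d(f_1+f_2)|^2=|d(2f_1+f_2)|^2+|df_2|^2\qquad m\text{-a.e.}
\end{equation}
Smooth Lorentzian spacetimes have this property \cite{Oct}.

\begin{theorem}\label{T:main1}
Let $X$ be an infinitesimally Minkowskian spacetime verifying $\TCD_p(K,N)$ and Assumption~\ref{A:al}. Let $\mu_0,\mu_1\in\PP(X)$ admit a chronological optimal plan, and let $\mu_0\ll m$. Then:
\begin{itemize}
\item[$i)$] the chronological optimal plan is unique and is induced by a map;
\item[$ii)$] there is exactly one optimal geodesic plan $\Pi$ from $\mu_0$ to $\mu_1$;
\item[$iii)$] for every $t\in[0,1)$ we have $(e_t)_\sharp\Pi\ll m$, and $e_t$ is injective on a set of full $\Pi$-measure.
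\end{itemize}
\end{theorem}

Apply $iii)$ at all rational times. Then $\Pi$ is concentrated on a set in which no two geodesics agree on a nontrivial interval. Thus \emph{$X$ is timelike $p$-essentially non-branching} in the sense of \cite{Bra}.

\subsection*{Limits}
We say that spacetimes $X_n$ \emph{converge} to a spacetime $X$ if all of them lie isometrically in one proper metric space $Y$, and
\begin{itemize}
\item[-] $m_n\to m$ in duality with $C_c(Y)$, and every limit point of a sequence $x_n\in X_n$ lies in $X$;
\item[-] $\tau_n(x_n,y_n)\to\tau(x,y)$ whenever $x_n\to x$ and $y_n\to y$, and every pair $x\le y$ is a limit of pairs $x_n\le y_n$;
\item[-] for every compact $Q\subset Y$ the sets $J(Q\cap X_n)$ are uniformly bounded.
\end{itemize}
Assumption~\ref{A:al} holds \emph{uniformly} if, for compact $Q\subset Y$ and $\delta>0$, one constant $\alpha$ works for all the sets $Q\cap X_n$. In that case $X$ inherits it.

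\begin{theorem}\label{T:main2}
Let $X_n$ be infinitesimally Minkowskian spacetimes verifying $\TCD_p(K,N)$, for instance smooth ones as above. Suppose that they verify Assumption~\ref{A:al} uniformly and converge to $X$. Then all conclusions of Theorem~\ref{T:main1} hold in $X$. In particular $X$ is timelike $p$-essentially non-branching.
\end{theorem}

Theorem~\ref{T:main1} is the case of a constant sequence.

\section{On Assumption \ref{A:al}}\label{S:assumption}

We first record the compactness that the assumption provides.

\begin{lemma}\label{L:lip}
Under Assumption~\ref{A:al}, the geodesics with endpoints in a compact set $Q$ and $|\gamma|\ge\delta$ are $\Lambda$-Lipschitz for some $\Lambda=\Lambda(Q,\delta)$. In the setting of Theorem~\ref{T:main2}, $\Lambda$ does not depend on $n$.
\end{lemma}

\begin{proof}
Let $\alpha$ correspond to $J(Q)$ and $\delta/2$. For $1/2\le s<t$,
\[
\alpha\,d(\gamma_s,\gamma_t)\le\tau(\gamma_0,\gamma_t)-\tau(\gamma_0,\gamma_s)=(t-s)|\gamma|.
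\]
For $s<t\le1/2$ use $\tau(\cdot,\gamma_1)$ instead.
\end{proof}

\begin{remark}\label{R:lift}
In \cite{CM} the curvature condition is stated for curves of measures. For marginals as in \eqref{E:tcd}, glue optimal plans along the dyadic times of such a curve. Equality in the reverse triangle inequality makes almost every resulting chain affinely parametrized. By the proof of Lemma~\ref{L:lip} it extends to a geodesic. Lower semicontinuity of the entropy then gives \eqref{E:tcd} at all times.
\end{remark}

Next we give two classes of examples.

\emph{Products.} Let $X=\R\times\Sigma$ with $\Sigma$ a proper metric space, $\tau^2=(\Delta t)^2-d_\Sigma^2$ on causal pairs, and $d=\max\{|\Delta t|,d_\Sigma\}$. Let $T$ and $R$ be the time and space separations of $x$ and $z$, and let $\Delta=d(z,z')$ with $z\le z'$. Then
\[
\tau(x,z')^2\ge(T+\Delta)^2-(R+\Delta)^2=\tau(x,z)^2+2\Delta(T-R).
\]
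Since $T-R\ge\delta^2/(2\operatorname{diam}Q)$, we may take $\alpha=\delta^2/(2(\operatorname{diam}Q)^2)$. This does not depend on $\Sigma$, so the uniform assumption is compatible with collapse.

\emph{Smooth spacetimes.} Let $(X,g)$ be globally hyperbolic and let $d$ come from a complete Riemannian metric, with norm $\|\cdot\|$. Causal curves in $J(Q)$ have bounded $d$-length. Along a geodesic in $J(Q)$, the geodesic equation bounds the derivative of $\log\|\dot\gamma\|$ by a constant times $\|\dot\gamma\|$. Hence, if $\tau(x,z)\ge\delta$, the unit tangent $u$ at $z$ of a geodesic from $x$ lies in a compact set of timelike vectors. By the first variation formula, $\tau(x,\cdot)$ increases along a causal curve $\zeta$ at rate at least $|g(u,\dot\zeta)|\ge\alpha\|\dot\zeta\|$. The other inequality is symmetric. Besides $\delta$ and the bound on lengths, $\alpha$ depends only on $C^1$ bounds for $g$ and $g^{-1}$. No bound on the curvature tensor enters.

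The following example shows that some condition of this kind is needed.

\begin{proposition}\label{P:example}
There is an infinitesimally Minkowskian spacetime verifying $\TCD_p(0,2)$ in which chronological optimal plans between absolutely continuous measures are not unique. It is not timelike $p$-essentially non-branching.
\end{proposition}

\begin{proof}
Let $X=\R^2$ with the Lebesgue measure and the coordinatewise order. For $x\le y$ put $\tau(x,y)=\min\{y_1-x_1,\,y_2-x_2\}$.

{\it Step 1.} For causal $f$ let $\partial f$ be the lower right derivative in the direction $(1,1)$. If $z\le z'$, then $f(z')\ge f(z+\tau(z,z')(1,1))$. So $|df|\ge\partial f$ by (S2), applied to truncations of $\partial f$. Test plans made of short diagonal segments give the opposite inequality. Thus $|df|=\partial f$ is additive in $f$, and \eqref{E:par} holds.

{\it Step 2.} For marginals as in \eqref{E:tcd}, the cost is a concave function of $y-x$ on a compact convex subset of the open quadrant. Approximate it uniformly by smooth, uniformly concave functions. For these costs the optimal map exists and its differential has nonnegative eigenvalues. So interpolation along segments satisfies \eqref{E:tcd} with $K=0$ and $N=2$. This is the computation used for normed spaces in the concluding chapter of \cite{Vi}. A limit of these plans is optimal for $c$ and satisfies \eqref{E:tcd} by lower semicontinuity.

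{\it Step 3.} Let $\mu_0,\mu_1$ be uniform on $[0,1]^2$ and $[2,3]\times[10,11]$. On the product of the supports $\tau=y_1-x_1$. By Jensen's inequality, every coupling with $y_1=x_1+2$ is optimal. One of them has $y_2$ independent of $x$. Join $x$ to $y$ by moving first with velocity $(2,2)$ for time $1/2$, and then along a segment. This gives an optimal geodesic plan which branches at time $1/2$.
\end{proof}

In this example some maximizing causal curves contain null pieces. We do not know whether Assumption~\ref{A:al} can be weakened to the absence of such curves.

\section{The entropy of midpoints}\label{S:midpoints}

Put $\Psi(r):=r^q/q$ for $r\in(0,\infty]$. This function is increasing and concave, $\Psi(v^{p-1})=v^p/q$, and
\begin{equation}\label{E:young}
rv\ge\Psi(r)+v^p/p\qquad\text{for all }r,v>0.
\end{equation}
The first lemma extends the subslope inequality to plans whose densities are not bounded.

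\begin{lemma}\label{L:subslope}
Let $\Pi$ be a probability measure on geodesics with $(e_t)_\sharp\Pi\ll m$ for $t\in[r,s]$, and let $f$ be causal. Then
\[
\int\big(f(\gamma_s)-f(\gamma_r)\big)\,d\Pi\ge\iint_r^s|df|(\gamma_t)\,|\gamma|\,dt\,d\Pi .
\]
\end{lemma}

\begin{proof}
Let $\rho$ be a finite Borel density of $\int_r^s(e_t)_\sharp\Pi\,dt$. Reparametrize $\gamma|_{[r,s]}$ by $d\xi=dt/(1+\rho(\gamma_t))$. This gives a curve $\tilde\gamma$ on an interval $[0,S_\gamma]$, with causal speed $|\gamma|(1+\rho(\tilde\gamma_\xi))$, and
\[
\iint_0^{S_\gamma}\delta_{\tilde\gamma_\xi}\,d\xi\,d\Pi=\frac{\rho}{1+\rho}\,m\le m .
\]
Fix a small $\eta>0$. Restrict $\Pi\otimes d\xi$ to $\{0\le\xi\le S_\gamma-\eta\}$ and push it forward to the arcs $t\mapsto\tilde\gamma_{\xi+\eta t}$. The result is a multiple of a test plan. Since $f\circ\tilde\gamma$ is monotone, the definition of $|df|$ gives
\[
\eta\int\big(f(\gamma_s)-f(\gamma_r)\big)d\Pi\ge\eta\iint_{[\eta,S_\gamma-\eta]}|df|(\tilde\gamma_\xi)\,|\dot{\tilde\gamma}_\xi|\,d\xi\,d\Pi .
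\]
Divide by $\eta$, let $\eta\to0$, and change variables back.
\end{proof}

The next lemma is the only place where \eqref{E:par} is used.

\begin{lemma}\label{L:second}
Let $X$ be infinitesimally Minkowskian, let $f+h$ and $f-h$ be causal, and let $0<\lambda\le1/2$. Then, a.e.\ on $\{|df|>0\}$,
\[
\Psi(|d(f+\lambda h)|)+\Psi(|d(f-\lambda h)|)-2\Psi(|df|)\ge-C_p\,\lambda^2|df|^q ,
\]
where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
Put $\phi(t)=|d(f+th)|$. By (S1), $(1-|t|)\phi(0)\le\phi(t)\le(1+|t|)\phi(0)$ for $|t|\le1$. Where $\phi(0)=\infty$ both sides of the claim vanish. Elsewhere write $\phi(\pm\lambda)=(1+\beta_\pm)\phi(0)$, with $|\beta_\pm|\le\lambda$.

Apply \eqref{E:par} to $f_1=\lambda(f+h)$ and $f_2=(1-\lambda)(f-\lambda h)$. We have $f_1+f_2=f+\lambda^2h$ and $2f_1+f_2=(1+\lambda)(f+\lambda h)$. Therefore
\[
(1+\lambda)^2(1+\beta_+)^2+(1-\lambda)^2(1+\beta_-)^2\ge2(1-\lambda^2)^2 .
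\]
Expanding gives $\beta_++\beta_-\ge-11\lambda^2$. To conclude, use $(1+\beta)^q/q\ge1/q+\beta-C\beta^2$ for $|\beta|\le1/2$, with $C=C(p)$.
\end{proof}

From now on $X_n\to X$ is a sequence as in Theorem~\ref{T:main2}. Entropies and costs are computed in the space where the measures live. We use three standard facts; for the first two see \cite{GMS,Vi}.
\begin{itemize}
\item[(F1)] If $\mu$ is concentrated on a compact set $Z$, then $\Ent(\mu)\ge\int g\,d\mu-\log\int_Ze^g\,dm$ for bounded Borel $g$. The supremum of the right side over Lipschitz $g$ is $\Ent(\mu)$.
\item[(F2)] If $\mu^n\in\PP(X_n)$ have uniformly bounded supports and converge weakly to $\mu$, then $\Ent(\mu)\le\liminf\Ent(\mu^n)$. Every compactly supported $\mu\in\PP(X)$ is a weak limit of measures $\mu^n$ of finite entropy, supported in any given neighbourhood of $\supp\mu$, with $\Ent(\mu^n)\to\Ent(\mu)$.
\item[(F3)] If $\tau>0$ on a product of compact sets, then for large $n$ the functions $\tau_n$ are uniformly positive near it. For marginals supported there, every coupling is causal, and $\C$ is continuous along weakly convergent sequences.
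\end{itemize}

The reverse triangle inequality and concavity give, for $x_0\le\dots\le x_k$ and positive weights $t_j$ with sum one,
\begin{equation}\label{E:chain}
c(x_0,x_k)\ge\sum_{j=1}^k t_j^{1-p}\,c(x_{j-1},x_j).
\end{equation}
By gluing couplings we obtain
\begin{equation}\label{E:mid}
\C(\mu_-,\nu)+\C(\nu,\mu_+)\le2^{1-p}\,\C(\mu_-,\mu_+).
\end{equation}
We call $\nu$ a \emph{midpoint} of $\mu_-$ and $\mu_+$ if equality holds. The following estimate holds for \emph{every} midpoint of finite entropy and suitable support, whereas \eqref{E:tcd} provides only one.

\begin{proposition}\label{P:mid}
Let $U,E,B\subset X$ be compact, with $0<\tau<L$ on $(U\times E)\cup(E\times B)$. Let $\mu_-,\mu,\mu_+$ have finite entropy and be supported in $U,E,B$ respectively. If $\mu$ is a midpoint of $\mu_-$ and $\mu_+$, then
\[
\Ent(\mu)\le\tfrac12\Ent(\mu_-)+\tfrac12\Ent(\mu_+)+\tfrac12|K|L^2 .
\]
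\end{proposition}

\begin{proof}
{\it Step 1. Approximation.} Let $U_n,B_n$ be the sets of points of $X_n$ at distance at most $\varrho$ from $U,B$. Let $Z_n$ and $Z$ be the sets of points of $X_n$ and of $X$ at distance at most $3\varrho$ from $E$. Choose $\varrho,\delta>0$ so that, for large $n$,
\[
\delta\le\tau_n\le L\quad\text{on }(U_n\times Z_n)\cup(Z_n\times B_n),
\]
and so that the same holds in $X$. Take $\mu_-^n,\mu^n,\mu_+^n$ as in (F2), supported within distance $\varrho$ of $U,E,B$. Put
\[
S_n(\nu):=\C(\mu^n_-,\nu)+\C(\nu,\mu^n_+),\qquad \omega_n:=\max_{\PP(Z_n)}S_n-S_n(\mu^n)\ge 0.
\]
Since $\mu$ is a midpoint, compactness, (F3) and \eqref{E:mid} give $\omega_n\to0$. Choose $\ve_n\to0$ and $R_n\to\infty$ with
\[
\omega_n/\ve_n\to0,\qquad\ve_nR_n^2\to0 .
\]
Fix a bounded Lipschitz function $g$ on $Y$ and put
\[
h_n:=-2g+R_n\,(d(\cdot,E)-\varrho)_+,\qquad I:=\log\int_Ze^g\,dm .
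\]
Note that $\log\int_{Z_n}e^g\,dm_n\le I+o(1)$. Here and below $o(1)$ refers to $n\to\infty$. We write $\ve,h$ for $\ve_n,h_n$.

{\it Step 2. The penalized problem.} We minimize
\[
\Phi(\nu):=\Ent(\nu)+\int h\,d\nu-\frac{S_n(\nu)}{\ve}
\]
over $\PP(Z_n)$. Let
\[
D:=\{z\in X_n:\ \tau_n(x,z)\ge\delta\text{ and }\tau_n(z,y)\ge\delta\text{ for all }x\in U_n,\ y\in B_n\}.
\]
This set is compact, contains $Z_n$, satisfies $J(D)=D$, and is bounded uniformly in $n$. For $a\in C(U_n)$, $b\in C(B_n)$ and $z\in D$ put
\[
F(z):=\max_{x\in U_n}\{a(x)+c(x,z)\},\qquad G(z):=\min_{y\in B_n}\{b(y)-c(z,y)\}.
\]
By Kantorovich duality,
\[
S_n(\nu)=\min_{a,b}\Big\{\int(F-G)\,d\nu-\int a\,d\mu^n_-+\int b\,d\mu^n_+\Big\}.
\]
The minimum may be taken over a fixed compact convex set of pairs $(a,b)$, namely normalized functions with the modulus of continuity of $c$. The expression in braces is convex and continuous in $(a,b)$, and affine and continuous in $\nu$. So the minimax theorem \cite{Fan} gives a saddle point $(\nu^n;a,b)$, with three properties.
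\begin{itemize}
\item[-] The measure $\nu^n$ minimizes $\Phi$.
\item[-] The pairs $(a,F)$ and $(G,b)$ are Kantorovich potentials for $(\mu^n_-,\nu^n)$ and $(\nu^n,\mu^n_+)$.
\item[-] On $Z_n$ we have $\nu^n=e^um_n$, where
\begin{equation}\label{E:gibbs}
\ve u=F-G-\ve h+\text{const}.
\end{equation}
\end{itemize}

The inequality $\Phi(\nu^n)\le\Phi(\mu^n)$ gives
\[
\Ent(\nu^n)-2\int g\,d\nu^n+R_n\int(d(\cdot,E)-\varrho)_+\,d\nu^n\le\Ent(\mu)-2\int g\,d\mu+o(1).
\]
With (F1) this has two consequences:
\begin{equation}\label{E:energy}
\nu^n\{d(\cdot,E)>2\varrho\}=o(1),\qquad
\int g\,d\nu^n\ge2\int g\,d\mu-\Ent(\mu)-I-o(1).
\end{equation}

{\it Step 3. Moving away from the boundary.} Let $P(r):=\nu^n\{d(\cdot,E)\le r\}$. By \eqref{E:energy} we can choose $r=r_n\in(2\varrho,3\varrho)$ at which $P$ is differentiable, with $P'(r)=o(1)$ and $P(r)=1-o(1)$. Let $\nu$ be the normalized restriction of $\nu^n$ to $\{d(\cdot,E)\le r\}$. Restrict the two optimal plans accordingly, and call their outer marginals $\nu_-$ and $\nu_+$.

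We have $\mu^n_\pm=P\nu_\pm+(1-P)\nu'_\pm$ with $P=P(r)$ and probability measures $\nu'_\pm$. The entropies of $\nu'_\pm$ are bounded below uniformly in $n$, and $t\log t$ is superadditive. Hence
\begin{equation}\label{E:outer}
\Ent(\nu_\pm)\le\Ent(\mu_\pm)+o(1).
\end{equation}
By (F1) and \eqref{E:energy},
\begin{equation}\label{E:inner}
\Ent(\nu)\ge2\Big(\int g\,d\mu-I\Big)-\Ent(\mu)-o(1).
\end{equation}

Let $\Pi^+$ from $\nu$ to $\nu_+$ and $\Pi^-$ from $\nu_-$ to $\nu$ be given by $\TCD_p(K,N)$ in $X_n$. The restricted plans are concentrated where the Kantorovich potentials give equality, and therefore so are all optimal plans with the same marginals. Thus
\begin{equation}\label{E:calib}
G(\gamma_0)=b(\gamma_1)-\frac{|\gamma|^p}{p}\quad\Pi^+\text{-a.e.},\qquad
F(\gamma_1)=a(\gamma_0)+\frac{|\gamma|^p}{p}\quad\Pi^-\text{-a.e.}
\end{equation}
Put $\nu^+_t=(e_t)_\sharp\Pi^+$ and $\nu^-_t=(e_{1-t})_\sharp\Pi^-$. By Lemma~\ref{L:lip}, $\nu_t^\pm$ is supported in $\{d(\cdot,E)\le r+\Lambda t\}$, with $\Lambda$ independent of $n$. For small $t$ this set lies in $Z_n$. Applying (F1) to $u$ on it gives
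\[
\Ent(\nu^\pm_t)-\Ent(\nu)\ge\int u\,d(\nu_t^\pm-\nu)-\log\frac{P(r+\Lambda t)}{P(r)} .
\]
Combining this with \eqref{E:convex}, we obtain
\begin{equation}\label{E:slope}
\liminf_{t\to0}\frac1t\int u\,d(\nu^\pm_t-\nu)\le\Ent(\nu_\pm)-\Ent(\nu)+\tfrac12|K|L^2+o(1).
\end{equation}

{\it Step 4. The potentials as causal functions.} Let $L_1$ bound $\tau_n$ on $U_n\times D$ and $D\times B_n$, uniformly in $n$. Let $z\le z'$ be in $D$, and let $x$ realize the maximum defining $F(z)$. Then
\[
F(z')-F(z)\ge c(x,z')-c(x,z)\ge L_1^{p-1}\big(\tau_n(x,z')-\tau_n(x,z)\big)\ge\alpha'd(z,z'),
\]
where $\alpha'>0$ is independent of $n$ by Assumption~\ref{A:al}. The same bound holds for $G$, using a point which realizes $G(z')$. Put $M:=(F+G)/2$. Then $M+\lambda h$ is causal on $D$ whenever $|\lambda|\Lip(h)\le\alpha'$.

Extend $F$ and $G$ by a large constant at the points outside $D$ that lie in the future of some point of $D$, and by the negative of that constant at the remaining points. Extend $h|_D$ by zero. Since $J(D)=D$, the functions $F$, $G$ and $M+\lambda h$ are then causal on $X_n$.

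For $z\in D$, let $w_-(z)$ be the maximum of $\tau_n(x,z)^{p-1}$ over the points $x$ realizing $F(z)$. Let $w_+(z)$ be the maximum of $\tau_n(z,y)^{p-1}$ over the points $y$ realizing $G(z)$. These functions are upper semicontinuous. If $z\le z'$ are in $D$ and $x$ realizes $F(z)$, then
\[
F(z')-F(z)\ge\frac{(\tau_n(x,z)+\tau_n(z,z'))^p-\tau_n(x,z)^p}{p}.
\]
So (S2) gives $|dF|\ge w_-$ on $D$. Its past version gives $|dG|\ge w_+$. By (S1) and the concavity of $\Psi$, a.e.\ on $D$,
\begin{equation}\label{E:avg}
|dM|\ge L_1^{p-1},\qquad\Psi(w_-)+\Psi(w_+)\le2\Psi(|dM|).
\end{equation}
For large $n$ we have $\ve\Lip(h)\le\alpha'$. Then $|d(M\pm\ve h/2)|\ge|dM|/2$, so that
\[
\Psi_\pm:=\Psi\big(|d(M\mp\ve h/2)|\big)
\]
are bounded functions on $D$.

{\it Step 5. The two slopes.} By \eqref{E:gibbs}, $\ve u=2(M-\ve h/2)-2G$ up to a constant. By \eqref{E:calib} and the definition of $G$, for $\Pi^+$-a.e.\ $\gamma$ and small $t$,
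\[
G(\gamma_t)-G(\gamma_0)\le\frac{1-(1-t)^p}{p}\,|\gamma|^p=t|\gamma|^p+O(t^2).
\]
Apply Lemma~\ref{L:subslope} and \eqref{E:young} to $M-\ve h/2$. Since $1/p-1=-1/q$, we get
\[
\frac{\ve}{2t}\int u\,d(\nu^+_t-\nu)\ge\frac1t\int_0^t\!\!\int\Psi_+\,d\nu^+_s\,ds-\int\frac{|\gamma|^p}{q}\,d\Pi^+-O(t).
\]
By \eqref{E:calib}, $w_+(\gamma_0)\ge|\gamma|^{p-1}$, that is, $|\gamma|^p/q\le\Psi(w_+(\gamma_0))$. As $s\to0$ the measures $\nu^+_s$ converge weakly to $\nu$ and have bounded entropy. So their densities converge weakly in $L^1(m_n)$.

The same argument applies to $\Pi^-$ near time $1$, with $-\ve u=2(M+\ve h/2)-2F$ up to a constant. Hence, for both signs,
\[
\liminf_{t\to0}\frac1t\int u\,d(\nu^\pm_t-\nu)\ge\frac2\ve\int\big(\Psi_\pm-\Psi(w_\pm)\big)\,d\nu .
\]
Add the two inequalities and use \eqref{E:avg}. Then apply Lemma~\ref{L:second} to $M$ and a multiple of $h$, with $\lambda=O(\ve R_n)$. The sum of the two lower limits is at least
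\[
\frac2\ve\int\big(\Psi_++\Psi_--2\Psi(|dM|)\big)\,d\nu\ge-O(\ve R_n^2)=-o(1).
\]

{\it Step 6. Conclusion.} Together with \eqref{E:slope}, the last estimate gives
\[
2\Ent(\nu)\le\Ent(\nu_-)+\Ent(\nu_+)+|K|L^2+o(1).
\]
Insert \eqref{E:outer} and \eqref{E:inner} and let $n\to\infty$:
\[
2\Big(\int g\,d\mu-\log\int_Ze^g\,dm\Big)-\Ent(\mu)\le\tfrac12\Ent(\mu_-)+\tfrac12\Ent(\mu_+)+\tfrac12|K|L^2 .
\]
By (F1), the supremum of the left side over $g$ is $\Ent(\mu)$.
\end{proof}

\section{Evolution estimates}\label{S:evolution}

We start with the usual restriction properties.

\begin{lemma}\label{L:restrict}
If $\pi$ is optimal, then so is every probability measure $\pi'\le A\pi$, where $A$ is a constant. If $\Pi$ is an optimal geodesic plan and $r<t$, then $(e_r,e_t)_\sharp\Pi$ is optimal, and $(e_{(r+t)/2})_\sharp\Pi$ is a midpoint of its marginals.
\end{lemma}

\begin{proof}
If a causal coupling $\pi''$ improved on $\pi'$, then $\pi+(\pi''-\pi')/A$ would improve on $\pi$. Suppose that a causal coupling improved on $(e_r,e_t)_\sharp\Pi$. Glue it to the parts of $\Pi$ before $r$ and after $t$. By \eqref{E:chain} this would improve on $(e_0,e_1)_\sharp\Pi$. The last claim follows by computing the three costs.
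\end{proof}

Let $\xi,\zeta$ be random points of $X$. For a finite Borel partition $\{E_i\}$ of $X$, let $i$ be the index of the cell containing $\xi$. Let $\HH(i)$ be its Shannon entropy and $\HH(i\,|\,\zeta)$ its conditional entropy. Define $\HH(\xi\,|\,\zeta)\in[0,\infty]$ as the supremum of $\HH(i\,|\,\zeta)$ over all partitions. It vanishes exactly when $\xi$ is almost surely a Borel function of $\zeta$. Moreover,
\begin{equation}\label{E:sub}
\HH(\xi\,|\,\zeta)\le\HH(\xi\,|\,\xi')+\HH(\xi'\,|\,\zeta).
\end{equation}
Indeed, for indices $i$ of $\xi$ and $j$ of $\xi'$ we have $\HH(i\,|\,\zeta)\le\HH(i\,|\,j)+\HH(j\,|\,\zeta)$. Refining $j$ and using martingale convergence gives \eqref{E:sub}.

\begin{proposition}\label{P:nomerge}
Let $U,B\subset X$ be compact with $\tau>0$ on $U\times B$. Let $\Pi$ be an optimal geodesic plan from a measure on $U$ to a measure on $B$. Suppose that $\mathcal E(t):=\Ent((e_t)_\sharp\Pi)$ is locally bounded on $(0,1)$. Then, for every $r\in(0,1)$, the geodesic $\gamma$ is $\Pi$-almost surely a Borel function of $\gamma_r$.
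\end{proposition}

\begin{proof}
{\it Step 1.} Let $0<l\le\tau\le L$ on $U\times B$, and fix $0<s-\theta<s+\theta<1$. All the geodesics lie in the compact set $J(U\cup B)$. Partition this set into finitely many Borel cells $E_i$. By uniform continuity of $\tau$, if the cells are small enough then
\[
\tau(\gamma_{s-\theta},\gamma'_s),\ \tau(\gamma'_s,\gamma_{s+\theta})\in[\theta l/2,\,3\theta L/2]
\]
whenever $\gamma_s$ and $\gamma'_s$ lie in the same cell.

Let $p_i=\Pi\{\gamma_s\in E_i\}$. For $p_i>0$, let $\mu^i_t$ be the marginals of the normalized restriction of $\Pi$ to this event. They have finite entropy for $t\in(0,1)$. Lemma~\ref{L:restrict} and Proposition~\ref{P:mid} give
\begin{equation}\label{E:cell}
2\Ent(\mu^i_s)\le\Ent(\mu^i_{s-\theta})+\Ent(\mu^i_{s+\theta})+2\kappa\theta^2,\qquad\kappa:=2|K|L^2 .
\end{equation}
By Bayes' formula,
\[
\sum_ip_i\Ent(\mu^i_t)=\mathcal E(t)+\HH(i)-\HH(i\,|\,\gamma_t),
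\]
and $\HH(i\,|\,\gamma_s)=0$. Put $\tilde{\mathcal E}(t):=\mathcal E(t)+\kappa t^2$. Averaging \eqref{E:cell} over $i$ and refining the partition, we obtain
\begin{equation}\label{E:second}
\HH(\gamma_s\,|\,\gamma_{s-\theta})+\HH(\gamma_s\,|\,\gamma_{s+\theta})\le\tilde{\mathcal E}(s-\theta)+\tilde{\mathcal E}(s+\theta)-2\tilde{\mathcal E}(s).
\end{equation}

{\it Step 2.} By \eqref{E:second}, $\tilde{\mathcal E}$ is midpoint convex. Being locally bounded, it is convex and locally Lipschitz on $(0,1)$. Fix $0<r<t<1$ and put $\theta=(t-r)/k$ with $k$ large. Sum \eqref{E:second} over $s=r,r+\theta,\dots,t$. The right side telescopes, and \eqref{E:sub} gives
\[
\HH(\gamma_t\,|\,\gamma_r)+\HH(\gamma_r\,|\,\gamma_t)\le\big(\tilde{\mathcal E}(t+\theta)-\tilde{\mathcal E}(t)\big)-\big(\tilde{\mathcal E}(r)-\tilde{\mathcal E}(r-\theta)\big)=O(\theta).
\]
Letting $k\to\infty$ shows that each of $\gamma_r,\gamma_t$ is a function of the other. Hence $\gamma_r$ determines $\gamma$ at all rational times in $(0,1)$, and by continuity it determines $\gamma$.
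\end{proof}

The last ingredient is the contraction estimate towards an arbitrary target.

\begin{lemma}\label{L:good}
Let $U,B\subset X$ be compact with $\tau>0$ on $U\times B$. Let $\mu_0\in\PP(U)$ have finite entropy, and let $\mu_1\in\PP(B)$. Then there is an optimal geodesic plan $\Pi$ from $\mu_0$ to $\mu_1$ with
\[
\Ent((e_t)_\sharp\Pi)\le\Ent(\mu_0)+\chi(t),\qquad t\in[0,1),
\]
where $\chi$ is continuous on $[0,1)$ and $\chi(0)=0$.
\end{lemma}

\begin{proof}
Approximate $\mu_0$ and $\mu_1$ as in (F2), inside neighbourhoods as in (F3). Take the plans given by $\TCD_p(K,N)$ in $X_n$. By Lemma~\ref{L:lip}, a subsequence converges weakly to a measure on geodesics of $X$. The limit is optimal by (F3). The bound \eqref{E:contract} does not involve the entropy of the target, so it passes to the limit by (F2).
\end{proof}

\section{Existence of optimal maps}\label{S:final}

It remains to exclude branching at the starting points.

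\begin{proposition}\label{P:map}
A chronological optimal plan on $X$ whose first marginal is absolutely continuous is induced by a map. If instead its second marginal is absolutely continuous, the transposed plan is induced by a map.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $\pi=\int\delta_x\otimes\pi_x\,\mu_0(dx)$ with $\mu_0\ll m$. Suppose that $\pi_x$ is not a Dirac mass for $x$ in a set of positive measure. For such $x$, the support of $\pi_x$ contains two distinct points at which $\tau(x,\cdot)>0$. Using a countable base of balls, we find compact sets $U,B_1,B_2$, a Borel set $E\subset U$ and $\eta>0$ such that
\begin{itemize}
\item[-] $B_1\cap B_2=\emptyset$, and $\tau>0$ on $U\times(B_1\cup B_2)$;
\item[-] $\mu_0(E)>0$, and the density of $\mu_0$ is bounded on $E$;
\item[-] $\pi_x(B_j)\ge\eta$ for $x\in E$ and $j=1,2$.
\end{itemize}
Let $\nu$ be the normalized restriction of $\mu_0$ to $E$, and put $\pi^j:=\int\delta_x\otimes\pi_x(\,\cdot\,|B_j)\,\nu(dx)$. By Lemma~\ref{L:restrict}, the plans $\pi^1$, $\pi^2$ and $(\pi^1+\pi^2)/2$ are optimal.

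{\it Step 2.} Let $\Pi^j$ be given by Lemma~\ref{L:good} for the marginals of $\pi^j$, and put $\nu^j_t=(e_t)_\sharp\Pi^j$. The plan $\Pi:=(\Pi^1+\Pi^2)/2$ has the same end marginals and the same cost as $(\pi^1+\pi^2)/2$. So it is optimal. Its entropy is locally bounded on $(0,1)$.

By Proposition~\ref{P:nomerge}, $\gamma_1$ is a function of $\gamma_t$ for every $t\in(0,1)$. Since $B_1\cap B_2=\emptyset$, the measures $\nu^1_t$ and $\nu^2_t$ are mutually singular. Therefore
\[
\Ent((e_t)_\sharp\Pi)=\tfrac12\Ent(\nu^1_t)+\tfrac12\Ent(\nu^2_t)-\log2\le\Ent(\nu)+\chi(t)-\log2 .
\]
As $t\to0$ the measures $(e_t)_\sharp\Pi$ converge weakly to $\nu$. This contradicts the lower semicontinuity of the entropy.

The second claim has the same proof, because \eqref{E:tcd} and Proposition~\ref{P:nomerge} are symmetric under time reversal.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main1} and \ref{T:main2}]
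The average of two chronological optimal plans is chronological and optimal. So $i)$ follows from Proposition~\ref{P:map}.

Write the optimal plan as a countable convex combination of plans $\pi_k$. We may choose each $\pi_k$ to have a first marginal of bounded density, and to be supported in a product of compact sets on which $\tau>0$. Lemma~\ref{L:good} gives optimal geodesic plans $\Pi_k$ with the same end marginals. By $i)$, $(e_0,e_1)_\sharp\Pi_k=\pi_k$. The corresponding convex combination $\Pi$ is an optimal geodesic plan, and $(e_t)_\sharp\Pi\ll m$ for $t<1$.

Let $\Pi'$ be any optimal geodesic plan from $\mu_0$ to $\mu_1$. By Lemma~\ref{L:restrict} and Proposition~\ref{P:map}, $\gamma_t$ is $\Pi'$-almost surely a function of $\gamma_0$ for each rational $t$. So the whole geodesic is a function of $\gamma_0$. Applying this to $(\Pi+\Pi')/2$ gives $\Pi'=\Pi$. This proves $ii)$, and also $iii)$ for $t=0$.

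Finally let $t\in(0,1)$. Since $(e_t)_\sharp\Pi\ll m$, Lemma~\ref{L:restrict} and the two parts of Proposition~\ref{P:map} show that $\gamma_s$ is a function of $\gamma_t$ for every rational $s$. This proves $iii)$.
\end{proof}

\begin{corollary}
In the spacetimes of Theorems~\ref{T:main1} and \ref{T:main2}, fix a point $y$. Then $m$-almost every $x$ with $\tau(x,y)>0$ is joined to $y$ by exactly one geodesic.
\end{corollary}

\begin{proof}
Take $\mu_1=\delta_y$, and let $\mu_0$ be the normalized restriction of $m$ to a compact set of positive measure on which $\tau(\cdot,y)>0$. The plan in $ii)$ gives existence. If uniqueness failed on a set of positive measure, measurable selection would produce two different optimal geodesic plans.
\end{proof}

\end{document}
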